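# Value Equivalence for Robust Concurrent Stochastic Games with Arbitrary Uncertainty Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a robust concurrent stochastic game, the transition function is fixed but known only to lie in a given set. He and Parker showed that, for interval uncertainty on a fixed transition graph and reachability objectives, the value is the same whether nature picks this function before or after the players pick their strategies. We prove this equivalence for arbitrary $(s,a)$-rectangular uncertainty sets, with no assumption on convexity, compactness or supports, and for parity, Muller and mean-payoff objectives as well as reachability. We also find two exact limits. An $\omega$-regular objective has the property in all games if and only if it has at most one non-trivial residual. A Borel uncertainty set has it for all bounded Borel prefix-independent objectives if and only if the set is countable.

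## 1 Introduction

Controllers for multi-agent systems are often synthesised from models whose probabilities were estimated from data. *Concurrent stochastic games* (CSGs) [2] describe simultaneous decisions in such systems. The *robust CSGs* (RCSGs) of He and Parker [1] account for estimation error by letting an adversary, *nature*, select the transition function from an uncertainty set.

A basic question is whether the timing of this selection matters. Under the *player-first* semantics, a controller is chosen without knowing the model. Under the *nature-first* semantics, it may be tailored to the model. Theorem 1 of [1] states that the two values agree for *interval CSGs* (ICSGs) in which all models share one transition graph, for reachability probabilities and rewards.

That result leaves out confidence regions that are not polytopes, transitions whose existence is uncertain, and long-run specifications. In this paper we cover all three.

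**Contributions and challenges.** We prove value equivalence for arbitrary $(s,a)$-rectangular sets and for mean-payoff, prefix-independent $\omega$-regular and non-negative reachability reward objectives. For countable sets, we prove it for every bounded Borel prefix-independent objective (Theorem 1). The natural common generalisation, to all sets and all such objectives, is false: countability is exactly the right condition (Theorem 4). We also characterise the $\omega$-regular objectives for which equivalence always holds (Theorem 3).

The proof in [1] turns nature into a player who chooses anew at every visit. In our setting this can change the value from 1 to 0 (Example 1). We instead construct a strategy that tries out hypotheses about the model. The main difficulty is that a concurrent game may force a player to take risks. We must bound the total risk taken under unboundedly many wrong hypotheses, while still accepting a correct one.

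**Related work.** For robust MDPs, duality is classical under discounting [3,4]. Grand-Clément, Petrik and Vieille [5] prove it for average reward and compact $(s,a)$-rectangular sets. Other work on average-reward [6] and $\omega$-regular objectives [7,8] relates robust (partially observable) MDPs to stochastic games in which nature chooses repeatedly. These models have no concurrent opponent. Multi-environment MDPs [9,10] have finitely many fixed models, without rectangularity, and strategies there also learn the model.

We use the functions from Martin's determinacy proof [11,12] and the continuity theorems of Solan [13] and Chatterjee [14]. Restarting a strategy when its guarantee drops is an established device [15,16], and searching through an enumeration of hypotheses goes back to Gold [17]. Our counterexample for uncountable sets is in the spirit of Cover's problem of learning properties of a coin's bias [18].

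## 2 Preliminaries

Let $\mathcal D(S)$ be the set of distributions on a finite set $S$, and write $p\cdot y=\sum_s p(s)y(s)$.

### 2.1 Robust Concurrent Stochastic Games

**Definition 1 (RCSG).** A zero-sum RCSG $\mathcal G$ has a finite state set $S$ and finite non-empty action sets $A_1(s),A_2(s)$. Let $Z$ be the set of pairs $(s,a)$ with $a\in A_1(s)\times A_2(s)$. Each $z\in Z$ has an arbitrary non-empty *uncertainty set* $\mathcal P_z\subseteq\mathcal D(S)$, and $\mathcal P=\prod_z\mathcal P_z$.

In an ICSG, each $\mathcal P_z$ is given by intervals and its members all have the same support. An *interval MDP* is an ICSG in which player 2 has no choices.

The elements of $Q=S\cup Z$ are *nodes*. A *path* is an alternating sequence $s_0z_0s_1z_1\ldots$ with $z_i=(s_i,a_i)$. It may also start in $Z$, and need not have positive probability. A *strategy* $\sigma_i$ maps each finite path ending in a state to a distribution on player $i$'s actions.

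Unless stated otherwise, an *objective* is a Borel function $X:Z^\omega\to[0,1]$, evaluated on $z_0z_1\ldots$ and maximised by player 1. It is *prefix-independent* if $X(z\pi)=X(\pi)$ for all $z,\pi$. Examples are Büchi, parity and Muller conditions, and the *mean payoff*, which is the $\liminf$ or $\limsup$ of the averages of a reward $r:Z\to[0,1]$. Reachability becomes a Büchi condition once targets are made absorbing.

We also consider one unbounded objective. The *reachability reward* is the sum of rewards $r\ge0$ until a target set $T$ is reached, and is $\infty$ if $T$ is never reached.

**Definition 2 (Value equivalence).** Let $\mathrm{val}_P(s)=\sup_{\sigma_1}\inf_{\sigma_2}\mathbb E_s^{\sigma_1,\sigma_2,P}[X]$. The *player-first* and *nature-first* values are
$$V_{\rm pf}(s)=\sup_{\sigma_1}\inf_{\sigma_2}\inf_{P\in\mathcal P}\mathbb E_s^{\sigma_1,\sigma_2,P}[X],\qquad V_{\rm nf}(s)=\inf_{P\in\mathcal P}\mathrm{val}_P(s).$$
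*Value equivalence* holds if they agree at every state.

Always $V_{\rm pf}\le V_{\rm nf}$. More generally, nature may follow a rule $\nu$ that assigns an element of $\mathcal P_z$ to each finite path ending in $z$. We call $\nu$ *eventually static* if, along every infinite path, its choices at each $z$ are eventually constant. The players never observe nature's choices.

### 2.2 Finite Concurrent Stochastic Games

We use two known results. Histories of a finite CSG record states and actions, and use only transitions of positive probability.

**Fact 1 (Martin [11]; Maitra and Sudderth [12]).** *A finite CSG with a Borel objective $X$ in $[0,1]$ has a value $v$. For each state $q$ and $\eta>0$, there is a function $D$ from histories starting at $q$ to $[0,1]$ such that:*

1. *$D(q)\ge v(q)-\eta$;*
2. *at each history $h$, player 1 has a mixed action under which the expected next value of $D$ is at least $D(h)$, against every action of player 2;*
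3. *$\liminf_n D(h_n)\le X(\pi)$ for every play $\pi$ with prefixes $h_n$.*

The function $D$ records the continuation values proposed by a winning strategy in Martin's auxiliary perfect-information game. It is set to 0 from any history whose proposed value is 0.

**Fact 2 (Solan [13]; Chatterjee [14]).** *For all $n$ and $\varepsilon>0$ there is $\rho>0$ with the following property. Suppose two finite CSGs with at most $n$ states differ only in their transition probabilities, each by a factor of at most $1+\rho$. Then their values differ by at most $\varepsilon$, for every parity or mean-payoff objective.*

Here both versions of the mean payoff have the limit of the discounted values as their value [19].

## 3 Value Equivalence

**Theorem 1 (Player/nature-first Value Equivalence).** *Value equivalence holds in an RCSG in each of the following cases:*

- *(a) $X$ is a mean payoff, or the indicator of a prefix-independent $\omega$-regular set;*
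- *(b) $X$ is any prefix-independent objective and every $\mathcal P_z$ is countable;*
- *(c) $X$ is a reachability reward.*

*In cases (a) and (b), for each $\varepsilon>0$, one strategy of player 1 secures $V_{\rm nf}-\varepsilon$ against every $\sigma_2$ and every eventually static nature.*

We derive (a) and (b) from a covering theorem in this section. Case (c) is proved in Appendix B.

In cases (a) and (b), Fact 1 gives $V_{\rm nf}=\inf_P\inf_{\sigma_2}\sup_{\sigma_1}\mathbb E[X]$. Hence all six orders of the three optimisations agree, and the game is robustly determined in the sense of [1].

The following example shows why nature cannot simply be treated as a player. Parabolic uncertainty sets of this kind also appear in [5].

**Example 1 (A dynamic nature is stronger).** There are three states $s,t,\top$ and the players have no choices. State $t$ leads to $s$, and $\top$ is absorbing. From $s$, the game moves to $t$ with probability $\alpha$, moves to $\top$ with probability $\beta\ge\alpha^2$, and otherwise stays. This uncertainty set is compact and convex. Player 1 wins if $t$ is visited finitely often.

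For every fixed $P$ she wins almost surely, since either $\alpha=0$ or $\beta>0$. Now let nature choose $\alpha=\delta2^{-k-1}$ and $\beta=\alpha^2$ after $k$ visits to $t$, where $0<\delta<1$. The probability of reaching $\top$ before the next visit to $t$ is at most $\alpha$. So she wins with probability at most $\delta$.

**Covers.** For the rest of this section, $X$ is prefix-independent. We apply the adversarial expansion of [1] to small pieces of $\mathcal P$.

**Definition 3 (Boxes and expansions).** A *cell* is a non-empty polytope in $\mathcal D(S)$ whose points all have the same support. A *box* is a family $K=(K_z)_{z\in Z}$ of cells.

The *expansion* $\mathcal G^K$ is a finite CSG on $Q$ between player 1 and an opponent Min. At a state $s$, Min acts as player 2, and the joint action $a$ leads to $(s,a)$. At $z\in Z$, Min chooses a vertex of $K_z$, from which the next state is drawn. We write $v_K$ for its value.

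For $y:Q\to[0,1]$, the game $\mathcal G^K[y]$ gives Min a further action, *quit*, at every node $q$. It leads to an absorbing state with payoff $y(q)$. We write $v_K^y$ for its value.

Clearly $v_K^y\le\min(v_K,y)$ and $|v_K^y-v_K^{y'}|\le\|y-y'\|_\infty$.

**Definition 4 (Cover).** A *cover* is a product $\mathcal K=\prod_z\mathcal K_z$, where each $\mathcal K_z$ is a countable family of cells whose union contains $\mathcal P_z$. Its *value* is $w=\inf_{K\in\mathcal K}v_K$.

Fix a cover $\mathcal K$ with value $w$.

**Lemma 1 (Merging).** *Let $K,K'$ be boxes, $v=v_{K'}$ and $u=v_K^{v}$. Put $K''_z=K_z$ if $u(z)<v(z)$, and $K''_z=K'_z$ otherwise. Then $v_{K''}\le u$.*

*Proof (Sketch).* Min plays for $K$ where $u<v$ and for $K'$ elsewhere. Each return to the first region gains a fixed amount, so there are finitely many switches. See Appendix A.1 for the full proof. ∎

**Lemma 2 (Quitting).** *For every $K\in\mathcal K$, we have $v_K^w=w$.*

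*Proof.* Since $\mathcal K$ is a product, merging $K,K'\in\mathcal K$ gives a box $K''\in\mathcal K$, and $v_{K''}\le\min(v_K,v_{K'})$. As $Q$ is finite, for each $\delta>0$ some $K'\in\mathcal K$ therefore satisfies $v_{K'}\le w+\delta$ at all nodes. Merging $K$ with this $K'$ gives
$$w\ \ge\ v_K^w\ \ge\ v_K^{v_{K'}}-\delta\ \ge\ v_{K''}-\delta\ \ge\ w-\delta.\qquad∎$$

So player 1 can play for any one hypothesis $K$ without relying on continuation values above the worst case $w$. The next lemma puts this in a form that does not require her to observe nature.

**Lemma 3 (Certificates).** *For $K\in\mathcal K$, $q\in Q$ and $\eta>0$, there is a function $D$ from finite paths starting at $q$ to $[0,1]$ such that:*

- *(D1) $D(q)\ge w(q)-\eta$, and $D(h)\le w(q')$ whenever $h$ ends in $q'$;*
- *(D2) if $h$ ends in $s\in S$, some $x_h\in\mathcal D(A_1(s))$ satisfies $\sum_{a_1}x_h(a_1)D(h\,(s,a_1,a_2))\ge D(h)$ for all $a_2$;*
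- *(D3) if $h$ ends in $z\in Z$, then $\sum_{s'}p(s')D(hs')\ge D(h)$ for all $p\in K_z$;*
- *(D4) $\liminf_nD(h_n)\le X(\pi)$ for every infinite path $\pi$ with prefixes $h_n$.*

*Moreover, $p\cdot w\ge w(z)$ for all $z\in Z$ and $p\in\mathcal P_z$.*

*Proof.* Apply Fact 1 to $\mathcal G^K[w]$, whose value is $w$, to obtain a function $\tilde D$. After Min quits at $q'$, this function cannot decrease, and its limit is at most $w(q')$. Since quitting is always available, $\tilde D\le w(q')$ at every history ending in $q'$.

Put $D=0$ on every path that uses a transition outside the supports of $K$. Lift every other path $h$ inductively to a history $\tilde h$ without quitting: at a step from $z$ to $s'$, insert a vertex $e$ of $K_z$ that maximises $\tilde D(\tilde h\,e\,s')$. Put $D(h)=\tilde D(\tilde h)$.

Properties (D1), (D2) and (D4) are inherited from $\tilde D$. For every vertex $e$ of $K_z$,
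$$\sum_{s'}e(s')D(hs')\ge\sum_{s'}e(s')\tilde D(\tilde h\,e\,s')\ge D(h),$$
and (D3) follows by convexity.

Finally, given $p\in\mathcal P_z$, choose $K$ with $p\in K_z$ and take $q=z$. Then (D1) and (D3) give $p\cdot w\ge w(z)-\eta$ for every $\eta>0$. ∎

**Theorem 2 (Covering).** *For every $\varepsilon>0$, player 1 has a strategy $\sigma_1$ such that $\mathbb E_s^{\sigma_1,\sigma_2,\nu}[X]\ge w(s)-\varepsilon$ for all $s$, all $\sigma_2$ and all eventually static $\nu$.*

*Proof (Sketch).* She tries the boxes in turn. She abandons a box when its certificates fail too often or when its risk budget is spent. The budgets are summable, and a correct box has a fixed positive chance of making progress. See Appendix A.2 for the full proof. ∎

*Proof of Theorem 1(a) and (b).* For (b), cover each $\mathcal P_z$ by its singletons. Then $w=V_{\rm nf}$ on $S$, and Theorem 2 applies.

For (a), fix $\varepsilon>0$. For $p\in\mathcal P_z$ and $\rho>0$, consider the cell
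$$K(p,\rho)=\{p'\in\mathcal D(S): p/(1+\rho)\le p'\le(1+\rho)p\}.$$
It is a neighbourhood of $p$ among the distributions with the same support. By the Lindelöf property, countably many of these cells cover $\mathcal P_z$. By rectangularity, every box $K$ of the resulting cover is centred at some $P\in\mathcal P$.

In $\mathcal G^K$, replace the distribution attached to each vertex of $K_z$ by $P_z$. The new game has value $\mathrm{val}_P$ on $S$, and each probability has changed by a factor of at most $1+\rho$.

We apply Fact 2 to this pair of games. For an $\omega$-regular objective, first take the product with a deterministic parity automaton. For a mean payoff, give reward $r(z)$ to $z$ and 0 to states, which halves the payoff. In both cases the number of states is independent of $P$ and $\rho$. Hence, for small enough $\rho$, every box satisfies $v_K\ge\mathrm{val}_P-\varepsilon\ge V_{\rm nf}-\varepsilon$ on $S$. Theorem 2 now gives a strategy securing $V_{\rm nf}-2\varepsilon$. ∎

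**Corollary 1 (Computability).** *In case (a), suppose the rewards are rational and the uncertainty sets are semi-algebraic over $\mathbb Q$. Then $V_{\rm pf}(s)$ is an algebraic number and can be computed exactly.*

*Proof.* The map $P\mapsto\mathrm{val}_P(s)$ is first-order definable over the reals. For mean payoffs it is the limit of the solutions of Shapley's equation [2,19]. For parity objectives it is given by a nested fixed-point formula [20]. So $V_{\rm pf}(s)=\inf_P\mathrm{val}_P(s)$ is definable, and quantifier elimination applies. ∎

## 4 Limits of Value Equivalence

**Regular objectives.** A *labelled* RCSG assigns to each $z$ a finite, possibly empty, word $\lambda(z)$ over an alphabet $C$. We require that every infinite path whose transitions are possible under $\mathcal P$ spells an infinite word. A language $L\subseteq C^\omega$ then defines the objective $\mathbb 1[\lambda(z_0)\lambda(z_1)\cdots\in L]$.

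The *residuals* of $L$ are the sets $u^{-1}L=\{x:ux\in L\}$ for $u\in C^*$. A residual is *trivial* if it is $\emptyset$ or $C^\omega$.

**Theorem 3 (Characterisation of regular objectives).** *For an $\omega$-regular language $L$, the following are equivalent:*

1. *$L$ has at most one non-trivial residual;*
2. *value equivalence holds for $L$ in every labelled RCSG;*
3. *value equivalence holds for $L$ in every labelled interval MDP.*

*Proof.* $(1)\Rightarrow(2)$. We may assume that $L$ is non-trivial, so it is its own only non-trivial residual. Call $z$ *winning*, *losing* or *neutral* according as $\lambda(z)^{-1}L$ is $C^\omega$, $\emptyset$ or $L$. Redirect winning pairs to a new absorbing state $\top$ and losing pairs to a new absorbing state $\bot$.

In the new game, player 1 wins if $\top$ occurs infinitely often, or if some suffix consists of neutral pairs and spells a word of $L$. This objective is $\omega$-regular and prefix-independent. The two games coincide until the first non-neutral pair, which settles the payoff in both. So both values are unchanged, and Theorem 1(a) applies.

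$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. Suppose $L_1=u_1^{-1}L$ and $L_2=u_2^{-1}L$ are distinct and non-trivial. We may assume there is $x\in L_2\setminus L_1$. All infinite words below are chosen ultimately periodic, so finitely many states can spell them.

There is a lottery over words that lies in each of $L_1,L_2$ with probability $1/2$. If $L_1\not\subseteq L_2$, toss a fair coin between $x$ and a word of $L_1\setminus L_2$. Otherwise, toss it between a word of $L_1$ and a word outside $L_2$.

Build an interval MDP as follows, with empty labels except where words are mentioned.

- State $g$ spells $x$ with probability $p\in[1/4,3/4]$, and otherwise runs the lottery.
- State $g_0$ does the same with probability exactly $1/2$.
- State $g'$ moves to $g$ with probability $p'\in[1/4,3/4]$, and otherwise to $g_0$.
- Initially, player 1 has two actions. With probability $1/2$, the first spells $u_1$ and enters $g$. Otherwise it spells a word of $L$.
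- With probability $1/2$, the second spells $u_2$ and enters $g'$. Otherwise it spells a word of $L$ or a word outside $L$, with equal probability.

With $t=p-1/2$, the two actions yield $5/8-t/4$ and $5/8+p't/4$. Hence $V_{\rm nf}=5/8$. Playing the first action with probability $\alpha$ yields
$$5/8+t\big((1-\alpha)p'-\alpha\big)/4.$$
Since $t$ takes both signs, securing $5/8$ requires $(1-\alpha)p'=\alpha$ for every $p'$, which is impossible. By compactness, $V_{\rm pf}<5/8$. ∎

**General objectives.** We next show that Theorem 1(b) is optimal.

**Theorem 4 (Characterisation of uncertainty sets).** *Let $\Omega$ be finite and let $U\subseteq\mathcal D(\Omega)$ be a non-empty Borel set. Consider the RCSGs whose uncertainty sets are singletons or copies of $U$. Value equivalence holds in all of them, for all prefix-independent objectives, if and only if $U$ is countable. For uncountable $U$, one of them has $V_{\rm pf}=0$ and $V_{\rm nf}=1$, with no choices for player 2.*

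In particular, equivalence can fail for an interval MDP with a single uncertain coin.

*Proof.* The countable case is Theorem 1(b). If $U$ is uncountable, there is a continuous injection $\varphi:\{0,1\}^{\mathbb N}\to U$ [21, Theorem 13.6].

Take the states $\{s\}\cup\Omega$. At $s$, an outcome in $\Omega$ is drawn, with uncertainty set $U$. At each outcome, player 1 chooses a bit and the game returns to $s$. This produces outcomes $\omega_0\omega_1\ldots$ and bits $b_0b_1\ldots$.

Set $X=1$ exactly when the empirical distribution of the outcomes converges to some $p$ and one of the following holds:

- $p$ is outside the range of $\varphi$;
- $p=\varphi(y)$, and there are $m,n$ with $b_{m+i}=y_{n+i}$ for all $i$.

This objective is Borel and prefix-independent. A player who knows $p$ wins almost surely, so $V_{\rm nf}(s)=1$.

Now fix $\sigma_1$, draw $y$ uniformly, and use $p=\varphi(y)$. Fix $m,n,N$ and put $M=m+N$. Given the first $M$ outcomes, the law of the first $M$ bits does not depend on $y$. Bounding the probability of each outcome sequence by its maximum over $p$ gives
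$$\Pr[b_{m+i}=y_{n+i}\text{ for all }i<N]\le2^{-N}\sum_{\omega\in\Omega^M}\max_{p\in\mathcal D(\Omega)}\prod_{i<M}p(\omega_i)\le2^{-N}(M+1)^{|\Omega|}.$$
For the last step, sequences with the same letter counts share a maximiser, so each such class contributes at most 1.

Let $N\to\infty$ and take the union over $m,n$. The winning probability averaged over $y$ is 0, so $V_{\rm pf}(s)=0$. ∎

**Rectangularity.** It is not enough for the uncertainty to be convex and independent across states.

**Example 2 (Coupled actions).** Both players choose a bit once. Player 1 loses with probability $p$ after $(0,0)$ and with probability $1-p$ after $(1,1)$, where the same $p\in[0,1]$ is used in both cases. Otherwise she wins. Then $\mathrm{val}_p=1-p(1-p)$, so $V_{\rm nf}=3/4$. Against a given mixed action, player 2 can match her likelier bit and nature can make that match fatal. So $V_{\rm pf}=1/2$.

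## 5 Conclusion

For parity and mean-payoff objectives, not knowing the transition function costs player 1 nothing in the worst case, whatever the shape of the $(s,a)$-rectangular uncertainty sets. We have determined exactly which $\omega$-regular objectives have this property, and exactly which Borel sets have it for all prefix-independent objectives.

The proof of Theorem 1(a) applies to any prefix-independent objective with the continuity property of Fact 2. We have not characterised the non-regular objectives that work for all sets, and we have not treated reachability rewards of mixed sign. The memory required by near-optimal strategies also remains to be determined.

## Appendix A: Proofs for Prefix-independent Objectives

### A.1 Proof of Lemma 1

Let $N=\{q:u(q)<v(q)\}$. If $N$ is empty, then $K''=K'$ and $u=v$. Otherwise put $\gamma=\min_N(v-u)>0$.

We use the following observation in $\mathcal G^{K'}$ and in $\mathcal G^K[v]$. Suppose Min follows a $\delta$-optimal strategy, and the game is cut off at a stopping time, paying the value of the current node. Then the expected payoff is at most the initial value plus $\delta$. Indeed, player 1 could switch to a nearly optimal strategy at that time, and $X$ is prefix-independent.

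Fix a starting node $q$, a strategy of player 1 in $\mathcal G^{K''}$, and $\delta>0$. Put $\delta_j=\delta2^{-j-1}$. Min plays in rounds $j=0,1,\ldots$

- In a round starting in $N$, Min follows a $\delta_j$-optimal strategy of $\mathcal G^K[v]$. The round ends when the path leaves $N$, or when this strategy draws *quit*. In the latter case no move is made, and the next round starts at the same node.
- In a round starting outside $N$, Min follows a $\delta_j$-optimal strategy of $\mathcal G^{K'}$. The round ends when the path enters $N$.

All these moves are legal in $\mathcal G^{K''}$.

Let $\Phi_j$ be the value of $u$ at the start of round $j$ if that round exists, and $X$ otherwise. Let $I_j$ indicate that round $j$ ends at a node of $N$. Such an ending pays $v\ge u+\gamma$ in the game being followed. Also $u=v$ outside $N$. The observation therefore gives
$$\mathbb E[\Phi_{j+1}+\gamma I_j]\le\mathbb E[\Phi_j]+\delta_j .$$

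Summing gives $\mathbb E\sum_jI_j\le(1+\delta)/\gamma$. Of two consecutive completed rounds, at least one ends in $N$. So almost surely there are finitely many rounds, and $\Phi_j\to X$. By bounded convergence, $\mathbb E[X]\le u(q)+\delta$.

Min's play is a mixture of pure strategies, and one of them does at least as well against the fixed strategy of player 1. Hence $v_{K''}(q)\le u(q)$. ∎

### A.2 Proof of Theorem 2

Assume $\varepsilon<1$, and write the path as $q_0q_1\ldots$ with $q_n\in Q$. Choose a sequence $K^0,K^1,\ldots$ in which every box of $\mathcal K$ occurs infinitely often. Put $\eta_j=(\varepsilon2^{-j}/40)^2$.

**The strategy.** Player 1 plays in phases $j=0,1,\ldots$ At the start of phase $j$, she *opens* a certificate from Lemma 3 for $K^j$, $\eta_j$ and the current node. It is evaluated on the path from that moment on, and at states she plays the mixed action in (D2).

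Whenever its value falls below $w(q_n)-2\eta_j$, she replaces it by a fresh certificate for $K^j$, $\eta_j$ and $q_n$. We call this a *restart*. During phase $j$, the value $d_n$ of the certificate used for step $n$ therefore satisfies
$$w(q_n)-2\eta_j\le d_n\le w(q_n).\tag{A.1}$$

Define the *loss* of step $n$ by $\ell_n=0$ if $q_n\in Z$, and otherwise by
$$\ell_n=w(q_n)-\sum_{a_1}x(a_1)\,w(q_n,a_1,a_2).$$
Here $x$ is her mixed action and $a_2$ is the action actually played by player 2. Losses may be negative. By (D1), (D2) and (A.1), we have $\ell_n\le2\eta_j$.

Phase $j$ ends as soon as it has had at least $4/\eta_j$ restarts, or its losses sum to at least $16\sqrt{\eta_j}$. Thus the running sum of its losses never exceeds $18\sqrt{\eta_j}$. On every path,
$$\sum_{k<n}\ell_k\le18\sum_j\sqrt{\eta_j}=0.9\,\varepsilon\qquad\text{for all }n.\tag{A.2}$$

Fix $\sigma_2$ and $\nu$. Let $\mathcal F_n$ be generated by $q_0,\ldots,q_n$ and, if $q_n\in S$, by player 2's action at that step. Then $\ell_n$ is $\mathcal F_n$-measurable.

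**Correct hypotheses.** Call a phase with box $K$ *wasted* if all of the following hold:

- the phase ends;
- $w(q_n)$ is constant throughout it, including at its last node;
- all of nature's choices during it lie in $K$.

**Lemma A.1 (Progress).** *Let $\kappa>0$ be the least positive coordinate of any vertex of a cell of $K$. Given the path up to the start of a phase with box $K$, that phase is wasted with probability at most $1-\kappa/2$.*

*Proof.* Replacing nature's choices outside $K$ by choices in $K$ cannot lower this probability. So assume they all lie in $K$. Count time from the start of the phase, and write $\eta=\eta_j$ and $c=w(q_0)$. For the estimates below, continue the rule of this phase for ever.

*Restarts.* By (D2) and (D3), the open certificate does not decrease in conditional expectation. Each restart raises its value by at least $\eta$. So the expected number of restarts is at most $1/\eta$, and with probability at least $3/4$ there are fewer than $4/\eta$.

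*Losses.* Call $z\in Z$ *leaky* if the support of $K_z$ contains a state where $w\ne c$. Let $\tau$ be the first time at which $w(q_n)\ne c$ or $q_n$ is leaky. For $n<\tau$,
$$\mathbb E[w(q_{n+1})\mid\mathcal F_n]=c-\ell_n .$$
Hence $|\ell_n|\le\Pr[w(q_{n+1})\ne c\mid\mathcal F_n]$. The events $\{n<\tau,\ w(q_{n+1})\neq c\}$ are disjoint, so
$$\mathbb E\sum_{n<\tau}|\ell_n|\le1.\tag{A.3}$$

Put $Y_n=w(q_n)-d_n\in[0,2\eta]$ and $\theta=(2\eta)^{-1/2}$. For $n<\tau$ we have $\mathbb E[Y_{n+1}\mid\mathcal F_n]\le Y_n-\ell_n$. Using $1-t\le e^{-t}$ and then $\theta^2Y_n\le1$, we get
$$\mathbb E[1+\theta Y_{n+1}\mid\mathcal F_n]\le(1+\theta Y_n)\exp\Big(\frac{-\theta\ell_n}{1+\theta Y_n}\Big)\le(1+\theta Y_n)\exp(-\theta\ell_n+|\ell_n|).$$
Therefore
$$R_n=(1+\theta Y_n)\exp\sum_{k<n}(\theta\ell_k-|\ell_k|),$$
stopped at $\tau$, is a non-negative supermartingale with $R_0\le2$.

By the maximal inequality and (A.3), with probability at least $3/4$ we have both $\sup_{n\le\tau}R_n<16$ and $\sum_{n<\tau}|\ell_n|<8$. In that case, for all finite $n\le\tau$,
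$$\sum_{k<n}\ell_k<(8+\ln16)\sqrt{2\eta}<16\sqrt\eta .$$

*Conclusion.* With probability at least $1/2$, the phase does not end at any finite time $n\le\tau$. This event belongs to $\mathcal F_\tau$. On it, the phase is not wasted if $\tau=\infty$ or $w(q_\tau)\ne c$. Otherwise $q_\tau$ is leaky, and the next step still belongs to the phase. That step changes $w$ with conditional probability at least $\kappa$. ∎

**Finitely many phases.** Return to global time and put
$$M_n=w(q_n)+\sum_{k<n}\ell_k .$$
This is a submartingale. At states its drift is zero by the definition of $\ell_n$, and at nodes of $Z$ its drift is non-negative by the last assertion of Lemma 3. By (A.2) it is bounded above. So it converges almost surely to a finite limit $M_\infty$, and $\mathbb E[M_\infty]\ge w(q_0)$ by the reverse Fatou lemma.

Consider a path with infinitely many phases on which $M_n$ converges. Since $\ell_n\le2\eta_j$ and $\eta_j\to0$, the increments
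$$w(q_{n+1})-w(q_n)=M_{n+1}-M_n-\ell_n$$
have non-negative lower limit. As $w$ takes finitely many values, $w(q_n)$ is eventually constant. As $\nu$ is eventually static, some $K\in\mathcal K$ contains all of nature's choices from some time on.

So there are $K$ and $m$ such that every phase $j\ge m$ with $K^j=K$ is wasted. For fixed $K$ and $m$, this has probability zero by Lemma A.1. There are countably many such pairs, so almost surely there are only finitely many phases.

**The payoff.** The last phase, say phase $j$, has finitely many restarts. Hence one certificate stays open for ever. By (D4), prefix-independence, (A.1) and (A.2),
$$X\ge\liminf_nd_n\ge\liminf_nw(q_n)-2\eta_j\ge M_\infty-0.9\,\varepsilon-2\eta_j\ge M_\infty-\varepsilon .$$
Taking expectations gives $\mathbb E[X]\ge w(q_0)-\varepsilon$. ∎

## Appendix B: Proof for Reachability Rewards

We prove Theorem 1(c), using the standard device of adding a small reward $\gamma$ to each step. Let $\tau$ be the index of the first state in $T$, and use the convention $0\cdot\infty=0$.

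For $\gamma\ge0$, define a monotone operator $B_\gamma$ on $[0,\infty]^S$. It is 0 on $T$, and elsewhere
$$(B_\gamma y)(s)=\min_{\mu\in\mathcal D(A_2(s))}\max_{a_1}\sum_{a_2}\mu(a_2)\Big(r(z)+\gamma+\inf_{p\in\mathcal P_z}p\cdot y\Big),\qquad z=(s,a_1,a_2).$$
This is the value of the matrix game restricted to the columns whose entries are all finite, or $\infty$ if there are none.

For $\gamma>0$, let $y_\gamma$ be the least fixed point of $B_\gamma$. It lies below every $y'$ with $B_\gamma y'\le y'$. Hence $y_{\gamma'}\le y_\gamma\le(\gamma/\gamma')y_{\gamma'}$ for $0<\gamma'<\gamma$, and the set $W=\{s:y_\gamma(s)<\infty\}$ does not depend on $\gamma$.

Put $y=\lim_{\gamma\downarrow0}y_\gamma$. Letting $\gamma\to0$ in
$$B_0y\le y_\gamma\le B_0y+\gamma+\max_W(y_\gamma-y)$$
gives $B_0y=y$. We show that $V_{\rm nf}\le y\le V_{\rm pf}$.

**Upper bound.** Choose each $P_z$ within $\gamma/2$ of $\inf_p p\cdot y_\gamma$, and let player 2 use the minimising $\mu$ for $B_\gamma y_\gamma$. From $s\in W$, telescoping gives
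$$\mathbb E\sum_{i<\tau}\big(r(z_i)+\gamma/2\big)\le y_\gamma(s)$$
against every $\sigma_1$. So $\tau<\infty$ almost surely and $\mathbb E[X]\le y_\gamma(s)$. Hence $V_{\rm nf}\le y$.

**Lower bound.** At states of $W\setminus T$, let $\sigma^0$ play optimally in the restricted matrix game defining $B_0y$. For $n\in\mathbb N$ and a deterministic memoryless strategy $g$, let $\sigma^{n,g}$ play uniformly for $n$ steps and then follow $g$. Let $\sigma_1$ choose once among these countably many strategies, giving probability $1-\varepsilon$ to $\sigma^0$ and positive probability to all the others.

Fix a start state $s_0$, and suppose that $\sigma_2$ and $P$ give $\mathbb E[X]<\infty$ against $\sigma_1$. Call a finite path *possible* if it ends in a state, avoids $T$ before that state, and has positive probability under uniform play, $\sigma_2$ and $P$. Let $R$ be the set of last states of possible paths. For $s\in R\setminus T$, let $\mu_s$ be uniform on the actions that $\sigma_2$ plays with positive probability after some possible path ending in $s$. Fixing $\mu$ and $P$ gives a finite MDP on $R$, controlled by player 1 and stopped at $T$.

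We claim that every strategy in this MDP reaches $T$ almost surely. Otherwise, some deterministic memoryless $g$ keeps the MDP inside a non-empty set $E\subseteq R\setminus T$. Take a possible path of $n$ steps ending in $E$. Under $\sigma^{n,g}$, $\sigma_2$ and $P$, this path has positive probability and the play then stays in $E$. So $X=\infty$ with positive probability, a contradiction.

The maximal expected time $t$ to reach $T$ in this MDP is therefore finite. Let $y'$ equal $(\|r\|_\infty+\gamma)t$ on $R$, 0 on $T$, and $\infty$ elsewhere. Then $B_\gamma y'\le y'$, so $R\subseteq W$.

Consequently, under $\sigma^0$, $\sigma_2$ and $P$, the play stays in $W$ and uses only finite columns until it reaches $T$. Thus
$$\sum_{i<n\wedge\tau}r(z_i)+y(s_{n\wedge\tau})$$
is a submartingale. Here $\tau<\infty$ almost surely, $y$ is bounded on $W$, and $y=0$ on $T$. So $\sigma^0$ obtains at least $y(s_0)$.

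We have shown that, against any $\sigma_2$ and $P$, the strategy $\sigma_1$ obtains either $\infty$ or at least $(1-\varepsilon)y(s_0)$. Hence $V_{\rm pf}\ge y$. ∎
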